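\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ent}{\operatorname{ent}}

\title{Sharp pressure asymptotics and limit laws\\ for almost Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

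\begin{abstract}
We find the first non-linear term of the pressure function of an almost Anosov flow at the SRB potential, together with the corresponding limit laws. The neutral saddle may have any even degree of degeneracy and arbitrary mixed and higher order terms, and the observable may have either sign. We determine when the pressure reflects the limit law. This can fail for H\"older observables: the Central Limit Theorem can hold while the pressure is superquadratic, or quadratic with a coefficient larger than half the variance.
\end{abstract}

\section{Introduction and summary of the results}

This paper is about the relation between limit laws and pressure for almost Anosov flows, which are hyperbolic except along one neutral periodic orbit $\Gamma$. For countable Markov shifts, Sarig \cite{S06} showed that the expansion of $\cP(\phi+s\psi)$ at $s=0$ encodes the limit law of $\psi$. Bruin, Terhesiu and Todd \cite{BTT}, building on \cite{H00,BT}, took this up for almost Anosov flows. They treat a cubic saddle without mixed terms, and observables whose induced version behaves like $C'-C\tau^\kappa$, where $\tau$ is the roof function. They obtain limit laws and expansions of the \emph{induced} pressure $\cP(\overline{\phi+s\psi})$. For the flow itself they prove that $\cP(\phi+s\psi)\sim\cP(\overline{\phi+s\psi})/\tau^*$ as $s\downarrow0$ when $\psi$ has positive mean. This gives the slope of the pressure, but not the next term, which is the one related to the limit law.

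Bruin \cite{B23} later allowed higher order terms, and mixed terms satisfying a codimension one relation that provides an explicit first integral. He deduced limit laws in the volume preserving case. For functional limit laws see \cite{MV,LMM}. Iommi, Terhesiu and Todd \cite{ITT} studied higher derivatives of the flow pressure for semiflows over Gibbs--Markov maps, again for $s>0$ and potentials of the above one-signed form. Semiflows have no stable direction, and slow contraction in that direction remains an obstacle in related problems \cite{MPT}.

We improve the main theorem of \cite{BTT} in three ways.
\begin{enumerate}
\item The saddle may have any even degree $k$ of degeneracy ($k=2$ is the cubic case). No relation among the mixed terms, skew product form or preserved volume is needed.
\item We obtain the first non-linear term of the pressure \emph{of the flow}, with its constant, on both sides of $s=0$ (Theorems~\ref{thm:press} and~\ref{thm:frozen}). This covers all H\"older observables whose mean differs from their average over $\Gamma$, and all Lipschitz observables if $k=2$ and the two agree. It also covers singular or vanishing observables with a homogeneous leading term.
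\item We decide when the pressure and the limit law correspond (Corollary~\ref{cor:match}). They need not. There is a regime in which the pressure has order $s^{1/\kappa}(\log\frac1s)^{1-1/\kappa}$, whatever the limit law. Every flow in our class has H\"older observables for which the correspondence fails.
\end{enumerate}
The role of the value of the observable at the neutral point is familiar for interval maps from Gou\"ezel \cite{G04}. The role of its leading term in creating phase transitions of interval maps is studied in \cite{CIR}.

We replace the first integral of \cite{BT,B23} by a polar blow-up, and anisotropic Banach spaces by a convexity argument (Proposition~\ref{prop:sandwich}). That argument incorporates the flattening of potentials on long excursions from \cite{BTT}. As in \cite{BTT,B23}, hyperbolicity away from $\Gamma$ is a standing assumption. We do not treat infinite SRB measures. For the pressure, we also leave out the borderline case $K=0$, $\kappa>\frac12$ (notation of Section~\ref{sec:main}), in which the leading term of the observable does not determine the answer.

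\paragraph{Organisation of the paper:}
Section~\ref{sec:setup} describes the flows, computes the tails and states the results. Section~\ref{sec:back} reduces the pressure to that of an induced system, and Section~\ref{sec:abs} contains the abstract tools. Limit laws are proved in Section~\ref{sec:lim} and pressure asymptotics in Section~\ref{sec:press}. The two are compared in Section~\ref{sec:compare}. The appendices verify the local normal form for smooth flows and the abstract hypothesis on observables.

\paragraph{Notation:}
For functions, $a\ll b$ means $a=O(b)$, and $a\asymp b$ means $a\ll b\ll a$. We write $a\sim b$ if $a/b\to1$, and $\to^d$ for convergence in distribution. Birkhoff sums of the induced map are denoted by $S_n$.

\section{The class of almost Anosov flows}\label{sec:setup}

\subsection{Local description via ODEs}

Let $\Phi_t$ be a $C^1$ flow on a closed $3$-manifold $\cM$ with a global section $\Sigma\cong\mathbb T^2$, return time $h$ and $C^2$ Poincar\'e map $f$. The orbit $\Gamma$ meets $\Sigma$ in a fixed point $p$ and has period $h_0=h(p)$. Let
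\[
A=\sum_{j=0}^ka_jx^{k-j}y^j,\qquad B=\sum_{j=0}^kb_jx^{k-j}y^j,\qquad V_0=(xA,-yB),
\]
where $k\ge2$ is even, $a_0>0$, $b_k>0$, and $A+B>0$ away from the origin. We assume:
\begin{itemize}
\item[\bf(A1)] In $C^2$ coordinates $q=(x,y)$ centred at $p$, the map $f$ is the time-one map of $V=(x\tilde A,-y\tilde B)$. Here $\tilde A,\tilde B$ are $C^2$ away from $0$, and for some $\delta>0$,
\[
|D^j(\tilde A-A)|+|D^j(\tilde B-B)|\ll|q|^{k+\delta-j},\qquad j=0,1,2.
\]
\item[\bf(A2)] The map $f$ is topologically conjugate to a hyperbolic toral automorphism. On $\Sigma\setminus\{p\}$ its stable and unstable leaves are $C^1$ and tangent to a continuous splitting $E^s\oplus E^u$. For every open $O\ni p$ there are $c>0$, $\lambda>1$ such that, if $q,f^nq\notin O$ and $N$ of the points $q,\dots,f^{n-1}q$ lie outside $O$, then $|Df^n|_{E^u_q}|\ge c\lambda^N$ and $|Df^n|_{E^s_q}|\le c^{-1}\lambda^{-N}$.
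\end{itemize}
Condition (A2) spells out the Markov structure and the hyperbolicity of the return map used in \cite{BTT,B23}. The local model of \cite{BTT} is (A1) with $k=2$, $a_1=b_1=0$ and $V=V_0/(1+w)$. By Lemma~\ref{lem:embed}, (A1) holds for \emph{every} $C^\infty$ map of the form $f=\mathrm{id}+V_0+O(|q|^{k+2})$. Set
\[
\beta=\frac{a_k+b_k}{kb_k},\qquad\beta_0=\frac{a_0+b_0}{ka_0}.
\]
We assume $\beta>1$, which is the finite measure case.

Let $Q_1,\dots,Q_4$ be the open quadrants, and fix a small disc $\{|q|\le R_0\}$. The proof below shows that $V_0$ has exactly one orbit $z_i$ in $Q_i$ whose maximal interval of existence is $(0,1)$. For $\theta$ continuous on $\R^2\setminus\{0\}$ and homogeneous of degree $\rho<k$, put
\begin{equation}\label{eq:K}
\kappa=1-\frac\rho k,\qquad K_i=\int_0^1\theta(z_i(t))\,dt.
\end{equation}

\begin{prop}\label{prop:pass}
The orbits of $V$ in $Q_i$ that pass close to $p$ cross the disc in segments $(q_T(t))_{0\le t\le T}$, one for each large $T$. Let $\xi(T)$ be the value of $|x|$ at entry and $\zeta(T)$ the value of $|y|$ at exit.
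\begin{itemize}
\item[(a)] $\xi(T)\sim\xi_iT^{-\beta}$ for some $\xi_i>0$. Also $-\xi'\asymp T^{-1-\beta}$, $|\xi''|\ll T^{-2-\beta}$ and $|\zeta'|+|\zeta''|\ll1$.
\item[(b)] If $d=|T-\tilde T|+|t-\tilde t|$ is bounded and $|q_T(t)|\le R_0/2$, then $|q_{\tilde T}(\tilde t)|\asymp|q_T(t)|$ and $|q_{\tilde T}(\tilde t)-q_T(t)|\ll d\,|q_T(t)|^{k+1}$.
\item[(c)] $\int_0^T\theta(q_T(t))\,dt=(K_i+o(1))T^\kappa$. If the integrand is multiplied by $\sqrt{k\log(1/|q_T(t)|)}$, the right side is multiplied by $\sqrt{\log T}$.
\end{itemize}
\end{prop}

\begin{proof}
After a reflection, $x,y>0$. Put $m=\log(x/y)$ and $\varrho=\log|q|$, and let $e_m$ be the unit vector with coordinate $m$. Since $\dot m=\tilde A+\tilde B>0$, we can use $m$ as the independent variable:
\[
\frac{d\varrho}{dm}=\gamma_1(m)+E_1,\quad \frac{dt}{dm}=e^{-k\varrho}(\gamma_2(m)+E_2),\quad
\gamma_1=\frac{x^2A-y^2B}{A+B}(e_m),\quad\gamma_2=\frac1{(A+B)(e_m)}.
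\]
By (A1), $E_1,E_2$ and their $(m,\varrho)$-derivatives up to order two are $O(e^{\delta\varrho})$. The functions $\gamma_1,\gamma_2$ and their derivatives are bounded. Moreover $\gamma_1$ tends exponentially fast to $-1/(k\beta)$ at $-\infty$ and to $1/(k\beta_0)$ at $+\infty$.

Let $G(m)=\int_0^m\gamma_1$ and $T_0=\int_\R e^{-kG}\gamma_2\,dm<\infty$. The orbits of $V_0$ are the curves $\varrho=\ell+G(m)$, with lifetimes $e^{-k\ell}T_0$. Hence $z_i$ exists and is unique, and
\[
K_i=T_0^{-\kappa}\int_\R\theta(e_m)e^{(\rho-k)G}\gamma_2\,dm.
\]

Let $\varrho(m,\ell)$ be the orbit of $V$ with $\varrho(0,\ell)=\ell$, where $\ell$ is very negative. It lies in the disc for $m$ in an interval $[m_-(\ell),m_+(\ell)]$. As $R_0$ is small, there are $c,C>0$ with
\begin{equation}\label{eq:grow}
\varrho(m,\ell)-\varrho(\tilde m,\ell)\ge c|m-\tilde m|-C\quad\text{for $\tilde m$ between $0$ and $m$.}
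\end{equation}
Thus $|\int_0^me^{\delta\varrho}|\ll e^{\delta\varrho(m,\ell)}$. The variational equation gives $\partial_\ell\varrho=\exp\int_0^m\partial_\varrho E_1$. Consequently
\begin{equation}\label{eq:rho}
|\varrho-\ell-G(m)|+|\partial_\ell\varrho-1|+|\partial_\ell^2\varrho|\ll e^{\delta\varrho}.
\end{equation}
Differentiating $\varrho(m_\pm,\ell)=\log R_0$ gives $\mp m_\pm'\asymp1$ and $|m_\pm''|\ll1$.

The crossing time is $T(\ell)=\int_{m_-}^{m_+}e^{-k\varrho}(\gamma_2+E_2)\,dm$. When we differentiate it once or twice, the boundary terms are $O(1)$. By \eqref{eq:grow}, \eqref{eq:rho} and dominated convergence, as $\ell\to-\infty$,
\begin{equation}\label{eq:T}
T\sim T_0e^{-k\ell},\qquad T'\sim-kT,\qquad|T''|\ll T.
\end{equation}
So $T$ can be used as the parameter. The same dominated convergence proves (c); for its second part note that $-k\varrho=\log T+O(1+|m|)$.

Next, $\log R_0=\ell+G(m_-)+\int_0^{m_-}E_1\,dm$, and the integral converges as $\ell\to-\infty$. Indeed, the part where $|q|\le R_1$ is $O(R_1^\delta)$ uniformly. The remaining part can be written as $\int E_1(\gamma_1+E_1)^{-1}d\varrho$ along an arc that converges to a segment of the $y$-axis. Hence $m_-=k\beta\ell+\text{const}+o(1)$. Since $\xi=R_0e^{m_-}(1+e^{2m_-})^{-1/2}$, the claims on $\xi$ follow from \eqref{eq:T} and the bounds on $m_-',m_-''$. In the same way $|\zeta'|+|\zeta''|\ll\zeta/T$.

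For (b), we have $|\ell-\tilde\ell|\ll d/T$. The time from entry to a given value of $m$ has $\ell$-derivative $O(T)$. So the point of $q_{\tilde T}$ with the same $m$ as $q_T(t)$ is reached at time $t+O(d)$. By \eqref{eq:rho} it is within $O(|q_T(t)|d/T)$ of $q_T(t)$. Finally, $1/T\asymp e^{k\ell}\ll|q_T(t)|^k$ and $|V(q)|\ll|q|^{k+1}$.
\end{proof}

\subsection{The suspension model and its tails}

By (A2) we can choose a Markov partition $\{P_i\}_{i\ge0}$ whose boundary lies in the stable and unstable leaves of a periodic orbit other than $p$. Then $p$ is interior to a rectangle, say $P_0$. We take the partition so fine that $P_0\cup f^{\pm1}P_0\subset\{|q|\le R_0/2\}$, and that $P_0$ avoids two periodic orbits of coprime periods lying off the boundary.

Let $\cA$ be the set of admissible words $a=i0^{n-1}j$ with $i,j\ne0$, and put $r(a)=n$. We regard $a$ as an edge from $i$ to $j$. The resulting graph has finitely many vertices and is irreducible and aperiodic. Its space $\Omega$ of two-sided paths codes the first return map $F=f^r$ to the complement of $P_0$. We also write $F$ for the shift, and $r(\omega)=r(\omega_0)$. Put
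\[
\tau=\sum_{j<r}h\circ f^j,\qquad\bar\phi=-\log|DF|_{E^u}|,\qquad\bar\psi=\int_0^\tau\psi\circ\Phi_t\,dt.
\]
Each edge with large $r$ passes through a single quadrant, and we write $a\in Q_i$ accordingly. Let $\var_j(g,a)$ be the supremum of $|g(\omega)-g(\omega')|$ over pairs with $\omega_0=a$ that agree in all places $|i|\le j$.

\begin{lemma}\label{lem:dist}
We have $e^{\bar\phi}\asymp r^{-1-\beta}$, and $\var_j(\bar\phi,a)\ll\vartheta^{2j}$ uniformly in $a$ for some $\vartheta<1$.
\end{lemma}

\begin{proof}
Let $q,\tilde q$ have codes that agree for $|i|\le j$. By (A2) and the product structure of the rectangles,
\begin{equation}\label{eq:di}
d_i:=d(F^iq,F^i\tilde q)\ll\lambda^{|i|-j}\qquad(|i|\le j+1).
\end{equation}
On a branch with large $r$, use the $C^2$ flow-box coordinates $(\xi,t)$ near the stable axis and $(t',\zeta)$ near the unstable axis. Here $t$ and $t'$ are times measured from the entry and exit circles. Then
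\[
F(\xi(T),t)=(t+r-T,\zeta(T)).
\]
Both $t$ and $t'$ are bounded. Therefore
\begin{equation}\label{eq:Tr}
T=r+O(1),\qquad|T-\tilde T|+|t-\tilde t|\ll d_0+d_1.
\end{equation}
Since $E^u$ is transverse to the stable axis, directions near $E^u$ are spanned by vectors $(1,\sigma)$ with $\sigma$ bounded. For these,
\[
DF(1,\sigma)=-\xi'(T)^{-1}\big(1-\sigma\xi'(T),\,-\zeta'(T)\big).
\]
By Proposition~\ref{prop:pass}(a), this vector has length $\asymp r^{1+\beta}$. Its direction and the logarithm of its length are Lipschitz in $(\sigma,T)$, uniformly in the branch. The other branches are finitely many $C^2$ maps. So, measuring angles in a fixed frame on $\Sigma$, we have the following.
\begin{quote}
$(*)$ For unit vectors $v,\tilde v$ near $E^u_q,E^u_{\tilde q}$, the directions and the logarithms of the lengths of $DF_qv$ and $DF_{\tilde q}\tilde v$ differ by $O(d_0+d_1+\angle(v,\tilde v))$.
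\end{quote}
Let $\sigma_i$ be the slope of $E^u_{F^i\tilde q}$ relative to the splitting $E^u\oplus E^s$ at $F^iq$. By uniform continuity it is small for $|i|\le j-j_0$, with $j_0$ fixed. In this range $(*)$ gives $|\sigma_{i+1}|\le\chi_i|\sigma_i|+O(d_i+d_{i+1})$, where $\chi_i=|DF|_{E^s}|/|DF|_{E^u}|$ at $F^iq$. A product of $N$ consecutive $\chi_i$ is $O(\lambda^{-2N})$. Hence $|\sigma_0|\ll\lambda^{-j}$, and $(*)$ gives $|\bar\phi(q)-\bar\phi(\tilde q)|\ll\lambda^{-j}$. For bounded $j$, use $e^{\bar\phi}\asymp r^{-1-\beta}$.
\end{proof}

Given this distortion bound, the classical construction of SRB measures (see \cite{Y98}) yields an $F$-invariant probability $\bar\mu$. On an unstable leaf $W$ of a rectangle, its conditional measure has a density with respect to length whose ratio at $q,\tilde q$ is
\[
\exp\sum_{j\ge1}\big(\bar\phi(F^{-j}q)-\bar\phi(F^{-j}\tilde q)\big).
\]
These densities are continuous, and uniformly bounded above and below. It follows that $\bar\mu$ is a Gibbs measure: $\bar\mu[\omega_0\dots\omega_{n-1}]\asymp e^{S_n\bar\phi(\omega)}$. Write $\E$ for integration with respect to $\bar\mu$. As $\beta>1$, we have $\tau^*=\E\tau<\infty$. The SRB measure $\mu$ of the flow is the normalised suspension of $\bar\mu$.

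\begin{prop}\label{prop:tail}
There are $c_i>0$ such that $\bar\mu(r>n,\ \omega_0\in Q_i)\sim\tau^*c_in^{-\beta}$.
\end{prop}

\begin{proof}
Let $W$ be a leaf that meets this set for large $n$. It crosses the stable axis transversally. By \eqref{eq:Tr}, the set meets $W$ in an arc $0<\xi\le\xi(n+O(1))$. By Proposition~\ref{prop:pass}(a) and continuity of the density, the conditional measure of this arc is $\sim c_Wn^{-\beta}$, and it is $\asymp n^{-\beta}$ uniformly in $W$. Now integrate over $W$ by dominated convergence.
\end{proof}

\subsection{Main results for the flow $\Phi_t$}\label{sec:main}

For $\psi$ continuous on $\cM\setminus\Gamma$, let $\hat\psi(q)=\int_0^{h(q)}\psi(\Phi_tq)\,dt$ and $\psi_T=\int_0^T\psi\circ\Phi_t\,dt$. Let $k(1-\beta)<\rho<k$. We say that $\psi$ has \emph{order $\rho$} if $|\psi|\ll\operatorname{dist}(\cdot,\Gamma)^{\min(\rho,0)}$, the function $\hat\psi$ is locally $\eta$-H\"older away from $p$ for some $\eta>0$, and near $p$,
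\begin{equation}\label{eq:order}
\hat\psi=\theta+o(\varpi),\qquad
|\hat\psi(q)-\hat\psi(\tilde q)|\ll\varpi(q)\Big(\frac{|q-\tilde q|}{|q|}\Big)^\eta\quad\text{for }|q-\tilde q|\le\frac{|q|}2.
\end{equation}
Here $\varpi(q)=|q|^\rho$, and $\theta$ is continuous and homogeneous of degree $\rho$, possibly zero.

We call $\psi$ \emph{critical} if this holds with $\rho=k/2$ after multiplying both $\theta$ and $\varpi$ by $\sqrt{k\log(1/|q|)}$. Observables of order $\rho\ge k/2$ are also critical, with $\theta=0$. In all cases we define $\kappa\in(0,\beta)$ and $K_i$ by \eqref{eq:K}, and set
\[
\alpha=\frac\beta\kappa,\qquad K=\max_iK_i,\qquad C_\psi=\sum_ic_i|K_i|^\alpha,\qquad I_\alpha=\int_0^\infty\frac{1-e^{-x}}{x^\alpha}\,dx\quad(\alpha<2).
\]

\begin{thm}\label{thm:limit}
Assume (A1), (A2) and $\beta>1$. Let $\psi$ have order $\rho$ or be critical, with $\int\psi\,d\mu=0$. The following hold under any probability measure absolutely continuous with respect to $\mu$.
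\begin{itemize}
\item[(a)] If $\alpha<2$, then $T^{-1/\alpha}\psi_T\to^dZ$, where $\log\E e^{\mathrm itZ}=I_\alpha\sum_ic_i(-\mathrm itK_i)^\alpha$.
\item[(b)] If $\alpha=2$, then $(T\log T)^{-1/2}\psi_T\to^d\cN(0,C_\psi)$.
\item[(c)] If $\alpha>2$, then $T^{-1/2}\psi_T\to^d\cN(0,\sigma^2)$. Here $\sigma>0$ if some $K_i\ne0$, or if $\psi$ has non-zero integral over a periodic orbit other than $\Gamma$.
\end{itemize}
\end{thm}

Let $\phi$ be the geometric potential, and write $\cP(s)=\cP(\phi+s\psi)$ for the pressure of the flow (see Section~\ref{sec:back}). Adding a constant to $\psi$ adds a linear term to $\cP$, and negative $s$ is handled by passing to $-\psi$. For $K,M>0$ and $\kappa<1$, define
\begin{equation}\label{eq:uM}
u_M(s)=\frac\kappa{h_0}\,(Ks)^{1/\kappa}\Big(\frac{1-\kappa}{M\log(1/s)}\Big)^{(1-\kappa)/\kappa}.
\end{equation}

\begin{thm}\label{thm:press}
Under the assumptions of Theorem~\ref{thm:limit}, the following hold as $s\downarrow0$.
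\begin{itemize}
\item[(a)] If $\psi$ has order $\rho$ and $K<0$, then
\[
\cP(s)\sim\begin{cases}I_\alpha C_\psi s^\alpha&\text{if }\alpha<2,\\ C_\psi s^2\log(1/s)&\text{if }\alpha=2,\\ \frac12\sigma^2s^2&\text{if }\alpha>2.\end{cases}
\]
\item[(b)] If $\psi$ is critical and $K_+=\max(K,0)$, then
\[
\frac{\cP(s)}{s^2}\to\max\Big\{\frac{\sigma^2}2,\ \frac{K_+^2}{4h_0(\beta-1)}\Big\}.
\]
In particular, the limit is $\sigma^2/2$ for every observable of order $\rho\ge k/2$.
\item[(c)] If $K>0$ and $\frac12<\kappa<1$, then $\cP(s)\sim u_M(s)$ with $M=(\beta-1)/\kappa$.
\item[(d)] If $K>0$ and $\kappa=1$, then $\cP(s)\sim Ks/h_0$. If $K>0$ and $\kappa>1$, then $\cP(s)=\infty$.
\end{itemize}
\end{thm}

The next result gives the term that follows the linear one when $\Gamma$ determines the slope.

\begin{thm}\label{thm:frozen}
Assume (A1), (A2) and $\beta>1$. Let $\psi$ have order $\rho\in(0,k)$ and $\int\psi\,d\mu<0$. If $K>0$, then $\cP(s)\sim u_{\alpha-1}(s)$ as $s\downarrow0$. If $K<0$, then $\cP(s)=0$ for all small $s>0$.
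\end{thm}

\begin{cor}\label{cor:holder}
Let $\psi$ be H\"older on $\cM$, with mean $\psi_\mu=\int\psi\,d\mu$ and average $\psi_\Gamma$ over $\Gamma$.
\begin{itemize}
\item[(a)] Suppose $\psi_\mu>\psi_\Gamma$. As $s\downarrow0$, the difference $\cP(s)-s\psi_\mu$ behaves as in Theorem~\ref{thm:press}(a), with $\alpha=\beta$ and $K_i=h_0(\psi_\Gamma-\psi_\mu)$. As $s\uparrow0$, we have $\cP(s)=s\psi_\Gamma+o(s)$.
\item[(b)] Suppose in addition that $k=2$, $\psi\in C^1$, and $\theta=D_p(\hat\psi-\psi_\Gamma h)\neq0$. Let $K$ be defined by this $\theta$. Then $K>0$, and as $s\uparrow0$,
\[
\cP(s)-s\psi_\Gamma\sim\frac{K^2s^2}{4h_0(2\beta-1)\log(1/|s|)}.
\]
\item[(c)] If $k=2$, $\psi$ is Lipschitz and $\psi_\mu=\psi_\Gamma$, then $\cP(s)=s\psi_\mu+\frac12\sigma^2s^2+o(s^2)$ on both sides of $0$.
\end{itemize}
\end{cor}

\begin{proof}
In (a), $\psi-\psi_\mu$ has order $0$ with constant $\theta$. Apply Theorem~\ref{thm:press}(a) to it, and Theorem~\ref{thm:press}(d) to its negative. In (b), the vectors $\int_0^1z_i\,dt$ form two opposite pairs, one vector in each open quadrant. They span $\R^2$, so $K=\max|K_i|>0$. Apply Theorem~\ref{thm:frozen} to $\psi_\Gamma-\psi$, with $\kappa=\frac12$. In (c), $\psi-\psi_\mu$ is critical with $\theta=0$.
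\end{proof}

Part (c) is false for every H\"older exponent below $1$; see Section~\ref{sec:compare}.

\begin{rmk}
In the arXiv version of \cite[Theorem 2.5]{BTT}, $\psi_T$ is centred by $T\,\E\bar\psi$, and the stable index for $\bar\psi\approx C'-C\tau^\kappa$ is given as $\beta/\kappa$. The centring should be $T\,\E\bar\psi/\tau^*$, and the index is determined by the \emph{centred} observable. If $\kappa<1$ and the mean is non-zero, that observable has order $0$, so the exponent is $\beta$ rather than $\beta/\kappa$. For the same reason the exponent in our pressure expansion does not then involve $\kappa$, unlike the one stated for semiflows in \cite{ITT}. We use no result from either paper.
\end{rmk}

\section{Background on pressure and inducing}\label{sec:back}

The integral of $\phi$ against an invariant measure $\nu$ is minus its unstable Lyapunov exponent. We define
\[
\cP(s)=\sup_\nu\Big\{\ent(\nu)+\int(\phi+s\psi)\,d\nu\Big\},
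\]
where $\nu$ runs over the ergodic measures not carried by $\Gamma$ with $\psi\in L^1(\nu)$. For continuous $\psi$ this is the usual pressure, since the measure on $\Gamma$ is a limit of periodic measures with exponents tending to zero. For a function $g$ on $\Omega$, let
\[
\Lambda(g)=\sup_{\bar\nu}\Big\{\ent(\bar\nu)+\int(\bar\phi+g)\,d\bar\nu\Big\},
\]
where $\bar\nu$ runs over the ergodic $F$-invariant measures with $\int(r+r^\kappa)\,d\bar\nu<\infty$. The functional $\Lambda$ is monotone and convex. It is unchanged if a summand of $g$ is composed with $F$.

The Markov coding of $f$ is finite-to-one, so it preserves entropy. By the formulas of Abramov and Kac, every $\bar\nu$ as above gives a measure $\nu$ with
\[
\ent(\nu)+\int(\phi+s\psi)\,d\nu-u=\frac{\ent(\bar\nu)+\int(\bar\phi+s\bar\psi-u\tau)\,d\bar\nu}{\int\tau\,d\bar\nu}.
\]
Every admissible $\nu$ arises in this way if $\kappa\le1$. The same is true if $K<0$, because then $|\bar\psi|\asymp r^\kappa$ for large $r$ by (H3) below. In these two cases,
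\begin{equation}\label{eq:sign}
\cP(s)\le u\iff\Lambda(s\bar\psi-u\tau)\le0.
\end{equation}
Taking $\bar\nu=\bar\mu$ gives $\cP(s)\ge s\int\psi\,d\mu$. We can also close up one long edge in $Q_i$ by a path chosen from a fixed finite set. By Lemma~\ref{lem:dist} and (H3), the resulting periodic orbits give
\begin{equation}\label{eq:periodic}
\cP(s)\ge\limsup_{n\to\infty}\frac{s(K+o(1))n^\kappa-O(\log n)}{h_0n}
\end{equation}
for $s>0$ and $\psi$ of order $\rho$.

\section{Abstract setup and tools}\label{sec:abs}

\subsection{Hypotheses}

Let $\Psi(n)=n^\kappa$, or $\Psi(n)=\sqrt{n\log(n+1)}$ in the critical case. Apart from Section~\ref{sec:back}, the proofs of Theorems~\ref{thm:limit}--\ref{thm:frozen} use only the following properties.
\begin{itemize}
\item[\bf(H1)] $\Omega$ is a mixing edge shift with finitely many vertices, and $\bar\mu$ is a Gibbs measure for a potential $\bar\phi$ of zero pressure with $\var_j(\bar\phi,a)\ll\vartheta^{2j}$.
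\item[\bf(H2)] $r:\cA\to\mathbb N$ is finite-to-one and has the tails in Proposition~\ref{prop:tail}.
\item[\bf(H3)] $\tau\asymp r$. Uniformly as $r\to\infty$ in $Q_i$, we have $\bar\psi=(K_i+o(1))\Psi(r)$ and $\tau=(h_0+o(1))r$. For some $0<\eta<\min(\kappa,1)$,
\[
\var_j(\bar\psi,a)\ll\vartheta^{2j}r(a)^{\kappa-\eta},\qquad\var_j(\tau,a)\ll\vartheta^{2j}r(a)^{1-\eta}.
\]
\end{itemize}
The first two were proved above, and (H3) is checked in Appendix~\ref{app:H3}. The variations in (H3) are unbounded in $a$. So the usual reduction to functions of the future is available for $\bar\phi$, but it does not give a bounded coboundary for $\bar\psi$ or $\tau$.

\subsection{The transfer operator}

Call a function \emph{one-sided} if it depends only on $(\omega_i)_{i\ge0}$. For such functions let
\[
\|g\|_a=\sup_{[a]}|g|+\sup_j\vartheta^{-j}\var_j(g,a),\qquad\|g\|=\sup_a\|g\|_a,\qquad\|g\|_*=\sum_a\bar\mu[a]\|g\|_a.
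\]
Let $R$ be the transfer operator of the one-sided shift with respect to $\bar\mu$. We use the following standard consequences of (H1); see \cite{AD,MU,S99}. For some $\vartheta_1<1$,
\begin{equation}\label{eq:R}
\|R^nv-\E v\|\ll\vartheta_1^n\|v\|,\qquad\|R(gv)\|\ll\|g\|_*\|v\|,\qquad\|R^L(gv)\|\ll\|g\|_1\|v\|.
\end{equation}
In the last bound $g$ depends only on $\omega_0,\dots,\omega_{L-1}$, and the constant is independent of $L$.

We also use the variational principle. For a summable, locally H\"older potential on such a shift, the logarithm of the leading eigenvalue is the supremum of the free energies of the invariant measures that integrate the potential. The supremum is unchanged if only ergodic measures on finite subalphabets are used.

The quadratic form $\cC(g)=\sum_{n\ge1}\E[g(R^ng-\E g)]$ is continuous for $\|\cdot\|_*$, by \eqref{eq:R}.

\begin{lemma}\label{lem:eig}
Let $g$ be one-sided. Either let $L=1$ and $\varepsilon=\|e^g-1\|_*$, or let $g$ depend on $\omega_0,\dots,\omega_{L-1}$ and $\varepsilon=\|e^g-1\|_1$. If $\varepsilon$ is small, independently of $L$, then $R^L(e^g\,\cdot)$ has a spectral gap with leading eigenvalue
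\[
\lambda(g)=\E e^g+O(\varepsilon^2).
\]
If $L=1$, then $\lambda(g)=\E e^g+\cC(e^g-1)+O(\varepsilon^3)$. For real, uniformly locally H\"older $g$ we have $\Lambda(g/L)\le L^{-1}\log\lambda(g)$, with equality if $L=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, the operator is $R^L+J$ with $J=R^L((e^g-1)\,\cdot)$ of norm $O(\varepsilon)$, and $R^L$ has a spectral gap uniformly in $L$. Analytic perturbation theory gives
\[
\lambda=1+\E J1+\E\Big[J\sum_{n\ge0}(R^{nL}-\E)J1\Big]+O(\varepsilon^3),
\]
which yields both expansions. For the last claim, apply the variational principle to $F^L$ and $S_L\bar\phi+g$, noting that $F$-invariant measures are $F^L$-invariant.
\end{proof}

\subsection{Removing the dependence on distant symbols}

Let $\cF_j$ be generated by $\omega_{-j},\dots,\omega_j$. Conditional expectations on $\cF_j$ are averages over cylinders, so they are defined everywhere. For $D:\cA\to[0,\infty)$, say that $v$ is \emph{controlled by $D$} if $v=\sum_{j\ge1}v_j$, where $v_j$ is $\cF_j$-measurable and
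\[
\E[v_j|\cF_0]=0,\qquad|v_j|\le(1-\vartheta)\vartheta^{j-1}D(\omega_0).
\]
Then $|v|\le D$. Put $U=\E[\bar\psi|\cF_0]$ and $\tau_0=\E[\tau|\cF_0]$. Taking successive differences of conditional expectations in (H3) shows that $\bar\psi-U$ and $\tau-\tau_0$ are controlled by $Cr^{\kappa-\eta}$ and $Cr^{1-\eta}$ respectively. Write
\[
\cR(g)=\E\min(|g|,g^2),\qquad\text{so that}\quad\cR(g+\tilde g)\le4\cR(g)+4\cR(\tilde g).
\]

\begin{prop}\label{prop:sandwich}
There are $\eps_0,C>0$ with the following property. Let $v$ be controlled by $D$, let $0<\eps<\frac12$, and put $D'=D1_{\{D>\eps_0\eps\}}$. Then for $|g|+D\ll r+r^\kappa$,
\[
(1+\eps)\Lambda\Big(\frac{g-D'}{1+\eps}\Big)-\frac C\eps\cR(D)\ \le\ \Lambda(g+v)\ \le\ (1-\eps)\Lambda\Big(\frac{g+D'}{1-\eps}\Big)+\frac C\eps\cR(D).
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:small}
\Lambda(v)\ll\E D^2\quad\text{if }D\le\eps_0.
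\end{equation}
The weights $w_j=(1-\sqrt\vartheta)\vartheta^{(j-1)/2}$ sum to $1$, so $\Lambda(v)\le\sum_jw_j\Lambda(v_j/w_j)$. Put $L=2j+1$ and $g_j=Lw_j^{-1}v_j\circ F^j$. This function has mean zero and depends on $\omega_0,\dots,\omega_{L-1}$. Also $|g_j|\ll L\vartheta^{j/2}D\circ F^j$, which is uniformly small if $\eps_0$ is small. By Lemma~\ref{lem:eig},
\[
\Lambda(v_j/w_j)=\Lambda(g_j/L)\le L^{-1}\log\lambda(g_j)\ll L^{-1}\E g_j^2\ll L\vartheta^j\,\E D^2.
\]
Summing over $j$ proves \eqref{eq:small}.

In general, $\tilde v=v1_{\{D\le\eps_0\eps\}}$ is controlled by $D-D'$, and $|v-\tilde v|\le D'$. By \eqref{eq:small}, $\eps\Lambda(\pm\tilde v/\eps)\le C\eps^{-1}\cR(D)$. By convexity,
\begin{align*}
\Lambda(g+D'+\tilde v)&\le(1-\eps)\Lambda\big(\tfrac{g+D'}{1-\eps}\big)+\eps\Lambda(\tilde v/\eps),\\
(1+\eps)\Lambda\big(\tfrac{g-D'}{1+\eps}\big)&\le\Lambda(g-D'+\tilde v)+\eps\Lambda(-\tilde v/\eps).
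\end{align*}
Monotonicity completes the proof.
\end{proof}

The next lemma is a form of Gordin's decomposition \cite{Go}.

\begin{lemma}\label{lem:mart}
Let $1<b\le2$ and $g=\sum_{j\ge0}v_j$, where $v_j$ is $\cF_j$-measurable with mean zero. Suppose that $[g]_b:=\sum_j(j+1)\|v_j\|_b<\infty$. Then $g=g'+\chi\circ F-\chi$, where $g'$ is one-sided, $Rg'=0$ and $\|g'\|_b+\|\chi\|_b\ll[g]_b$. Moreover,
\[
\big\|\max_{n\le N}|S_ng|\big\|_b\ll N^{1/b}[g]_b.
\]
\end{lemma}

\begin{proof}
The function $v=v_j\circ F^j$ is one-sided and differs from $v_j$ by the coboundary of $S_jv_j$. Put $\chi_j=\sum_{n\ge1}R^nv$. The first $2j+1$ terms have $L^b$-norm at most $\|v_j\|_b$, and the later ones decay exponentially by \eqref{eq:R}. So $\|\chi_j\|_b\ll(j+1)\|v_j\|_b$. Since $R(v-\chi_j\circ F+\chi_j)=0$, summing over $j$ gives the decomposition.

The functions $g'\circ F^n$ are reverse martingale differences. The maximal bound follows from the inequalities of Doob and von Bahr--Esseen, and from $\|\max_{n\le N}|\chi\circ F^n|\|_b\le(N+1)^{1/b}\|\chi\|_b$.
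\end{proof}

For $b=2$, put $\bar\sigma(g)=\|g'\|_2=\lim N^{-1/2}\|S_Ng\|_2$. This is a seminorm and $\bar\sigma(g)\ll[g]_2$. If $g$ is also one-sided with $\|g\|_*<\infty$, then $\bar\sigma(g)^2=\E g^2+2\cC(g)$. When $\alpha>2$ and $\E\bar\psi=0$, we define $\sigma^2=\bar\sigma(\bar\psi)^2/\tau^*$.

\section{Limit laws for $F$ and for the flow}\label{sec:lim}

This section proves Theorem~\ref{thm:limit}. The route through the induced map follows \cite{AD,G04,MT}. Let $b_N=N^{1/\alpha}$, $\sqrt{N\log N}$ or $\sqrt N$ in cases (a), (b) and (c) respectively.

\paragraph{The induced map.}
If $\alpha>2$, then $[\bar\psi]_2<\infty$. Lemma~\ref{lem:mart} and the martingale central limit theorem give $S_N\bar\psi/b_N\to^d\cN(0,\tau^*\sigma^2)$.

Let $\alpha\le2$. Choose $b=2$ if $\alpha=2$. Otherwise choose $b\in(\alpha,2)$ with $b(\kappa-\eta)<\beta$. Then $[\bar\psi-U]_b<\infty$ and $N^{1/b}=o(b_N)$, so $\bar\psi-U$ is negligible. By (H2) and (H3),
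\begin{equation}\label{eq:Utail}
t^\alpha\bar\mu(\pm U>t)\to\tau^*\sum_{i:\,\pm K_i>0}c_i|K_i|^\alpha\qquad(t\to\infty).
\end{equation}
Lemma~\ref{lem:eig} gives $\lambda(\mathrm itU/b_N)=\E e^{\mathrm itU/b_N}+O(b_N^{-2})$, and the spectral projection converges to $\E$. As $Nb_N^{-2}\to0$, the sums $S_NU/b_N$ have the same limit as sums of independent copies of $U$. By \eqref{eq:Utail} and \cite[Ch.~XVII]{F71}, this is the law in (a) or (b) with each $c_i$ replaced by $\tau^*c_i$.

In all three cases, $\max_{n\le N}|S_n\bar\psi|/b_N$ is tight. For $\alpha>2$, and for the term $\bar\psi-U$, this is Lemma~\ref{lem:mart}. For $U$ with $\alpha\le2$, apply that lemma with $b=2$ to the centred version of $U1_{\{|U|\le b_N\}}$, and bound the rest in $L^1$. By \eqref{eq:Utail}, both contributions are $O(b_N)$.

\paragraph{The flow.}
In suspension coordinates,
\[
\psi_T=S_{N_T}\bar\psi+H\circ\Phi_T-H,\qquad H(\omega,t)=\int_0^t\psi(\Phi_{t'}\omega)\,dt',
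\]
where the lap number satisfies $N_T/T\to1/\tau^*$ almost surely. The terms in $H$ are tight by invariance of $\mu$. Let $N=\lfloor T/\tau^*\rfloor$. By stationarity and tightness of the maxima, $\max_{|n-N|\le\eps N}|S_n\bar\psi-S_N\bar\psi|$ is $O(b_{\eps N})$ in probability. Since $b_{\eps N}/b_N\to\eps^{1/\min(\alpha,2)}$, we may replace $N_T$ by $N$.

The law of $\omega$ is absolutely continuous with respect to $\bar\mu$. By Eagleson's theorem \cite{E76}, distributional limits of normalised ergodic sums are unaffected by such a change of measure. This proves the three limit laws.

\paragraph{Positivity of the variance.}
Suppose $\sigma=0$. Then $\bar\psi=\chi\circ F-\chi$ almost everywhere. Let $w$ be a closed path, and let $I$ be the sum of $\bar\psi$ over the corresponding periodic orbit. For $\omega$ passing through the initial vertex of $w$ at time $0$, let $\omega'$ be obtained by inserting $w^n$ there. Put $l=n|w|$. By (H3),
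\[
\sum_{i=-N}^{N+l-1}\bar\psi(F^i\omega')-\sum_{i=-N}^{N-1}\bar\psi(F^i\omega)=nI+O\Big(1+\sum_{i\in\mathbb Z}\vartheta^{|i|}r(\omega_i)^\kappa\Big).
\]
The error is almost surely finite and independent of $n$ and $N$. By the Gibbs property, for fixed $n$ the map $\omega\mapsto\omega'$ sends $\bar\mu$ to a measure with bounded density. So the left side is almost surely
\[
[\chi(F^{N+l}\omega')-\chi(F^N\omega)]-[\chi(F^{-N}\omega')-\chi(F^{-N}\omega)].
\]
This tends to $0$ in measure as $N\to\infty$, as one sees by approximating $\chi$ by cylinder functions. Hence $nI$ is bounded in $n$, and $I=0$. If some $K_i\ne0$, the periodic orbits used for \eqref{eq:periodic} have $I\neq0$. \qed

\section{Asymptotics of the pressure of the flow}\label{sec:press}

\subsection{Technical estimates}

By \eqref{eq:sign}, we need the sign of $\Lambda(g)$ for $g=s\bar\psi-u\tau$ and suitable $0\le u=u(s)\ll s$. Fix a small $\eps>0$ and put
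\[
g_0=sU-u\tau_0,\qquad D=C(sr^{\kappa-\eta}+ur^{1-\eta}),\qquad g_\pm=\frac{g_0\pm D'}{1\mp\eps},
\]
with $D'$ as in Proposition~\ref{prop:sandwich}. For large $C$, the function $g-g_0$ is controlled by $D$. Limits are taken as $s\downarrow0$, and implied constants may depend on $\eps$.

By dominated convergence, $\cR(ur)=o(u)$. By (H2), $\cR(sr^\gamma)$ is $O(s^{\beta/\gamma})$, $O(s^2\log\frac1s)$ or $O(s^2)$, according as $\beta/\gamma$ lies in $(1,2)$, equals $2$, or exceeds $2$. Hence
\begin{equation}\label{eq:errors}
\E D'\ll\cR(D)=O(s^2)+o(s^\alpha)+o(u),\qquad\cR(g_\pm)\le s^{\min(\alpha,2)-o(1)}+o(u).
\end{equation}
Define $\cE(v)=\E(e^v-1-v)$ and $\cX(v)=\E[e^v1_{\{v>1\}}]$. Then
\begin{equation}\label{eq:EX}
\cX(v)\ll\cE(v)\ll\cX(v)+\cR(v).
\end{equation}
We have $\|e^{g_\pm}-1\|_1\le O(s)+\cE(g_\pm)$. So Lemma~\ref{lem:eig} and Proposition~\ref{prop:sandwich} give
\begin{align}
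\Lambda(g)&\le\E g+(1-\eps+o(1))\cE(g_+)+O(s^2+\cR(D))&&\text{if }\cE(g_+)\to0,\label{eq:up}\\
\Lambda(g)&\ge\E g+(1+\eps+o(1))\cE(g_-)-O(s^2+\cR(D))&&\text{if }\cE(g_-)\to0.\label{eq:low}
\end{align}
The quantity $\cX$ measures the contribution of very long passages. If $K<0$, then (H3) gives $g_\pm\le O(s)$, so $\cX(g_\pm)=0$ for small $s$. The next lemma treats $K>0$.

\begin{lemma}\label{lem:long}
Let $K,M>0$ and $\kappa<1$. Take $u=u_M(s)$, or $u=K^2s^2/(2h_0M)$ in the critical case. Then
\[
\cX(g_\pm)=s^{\alpha-M/(1\mp\eps)+o(1)}.
\]
The upper bound holds also when $K$ is only a positive upper bound for the $K_i$.
\end{lemma}

\begin{proof}
The value of $u$ is chosen so that
\[
\max_{t\ge1}\big(Ks\Psi(t)-h_0ut\big)\sim M\log(1/s).
\]
Indeed, for $\Psi(t)=t^\kappa$ the maximum is at $t_*=(\kappa Ks/(h_0u))^{1/(1-\kappa)}$. Its value is $(1-\kappa)Kst_*^\kappa$, which equals $M\log(1/s)$ by \eqref{eq:uM}. In the critical case the maximum is at $t_*=s^{-2+o(1)}$, and its value is $\sim K^2s^2\log t_*/(4h_0u)$. In both cases $t_*=s^{-1/\kappa+o(1)}$, and both $s\Psi(t_*)$ and $ut_*$ are $O(\log\frac1s)$.

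Fix $\delta>0$. By (H3), outside a fixed finite set of edges,
\[
g_0+D\le(K+\delta)s\Psi(r)-(h_0-\delta)ur\le(M+O(\delta))\log(1/s).
\]
Also, $g_\pm>1$ forces $s\Psi(r)\gg1$, and this event has measure at most $s^{\alpha+o(1)}$. This gives the upper bound.

For the lower bound, take a quadrant with $K_i=K$ and the edges in it with $t_*\le r\le(1+\delta)t_*$. They have measure $s^{\alpha+o(1)}$ by (H2), and on them $g_0-D\ge(M-O(\delta))\log(1/s)$. Let $\delta\to0$.
\end{proof}

In the Gaussian regime the term $O(s^2)$ in \eqref{eq:up} and \eqref{eq:low} has to be identified.

\begin{lemma}\label{lem:gauss}
Let $\alpha>2$, $\E\bar\psi=0$ and $u=cs^2$ with $c>0$. Then
\[
\liminf s^{-2}\Lambda(g)\ge\tau^*(\sigma^2/2-c).
\]
If $\cX(g_+)=o(s^2)$ for all small $\eps$, then $s^{-2}\Lambda(g)\to\tau^*(\sigma^2/2-c)$.
\end{lemma}

\begin{proof}
Fix $J\ge1$ and put $w=1_{\{r\le J\}}(\E[\bar\psi|\cF_J]-U)$. This function is bounded and has mean zero. By (H3), the remainder $\bar\psi-U-w$ is controlled by a function
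\[
D_J\ll r^{\kappa-\eta}(\vartheta^J+1_{\{r>J\}}),\qquad\text{so}\quad\|D_J\|_2\to0\text{ as }J\to\infty.
\]
Hence $X=U+w\circ F^J$ is one-sided, and $\bar\sigma(X)\to\bar\sigma(\bar\psi)$ as $J\to\infty$.

The function $g-g_0-sw$ is controlled by $\tilde D=sD_J+Cur^{1-\eta}$. We may assume $\tilde D\le D$. We also have $\cR(\tilde D)\le4s^2\|D_J\|_2^2+o(s^2)$. By Proposition~\ref{prop:sandwich}, it suffices to estimate $\Lambda$ at $(g_0\pm\tilde D'+sw\circ F^J)/(1\mp\eps)$. We begin with the truncations
\[
y_\pm=\frac{\min(g_0\pm\tilde D',1)+sw\circ F^J}{1\mp\eps},\qquad X_\pm=\frac X{1\mp\eps}.
\]
On each fixed cylinder $[a]$ we have $y_\pm=sX_\pm-cs^2\tau_0/(1\mp\eps)$ for small $s$. Moreover $y_\pm$ is bounded above, and
\[
\|e^{y_\pm}-1\|_a\ll s(\Psi(r)+r),\qquad|e^{y_\pm}-1-sX_\pm|\ll s^2(\Psi(r)^2+r).
\]
To see the second bound, put $z=s\Psi(r)+s^2r$. Each of $e^{y_\pm}-1-y_\pm$, $\tilde D'$ and $(g_0\pm\tilde D'-1)_+$ is $O(\min(z,z^2))$, and $\min(z,z^2)\ll s^2(\Psi(r)^2+r)$.

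Since $\alpha>2$ and $\beta>1$, the right sides are integrable. By dominated convergence,
\[
s^{-1}(e^{y_\pm}-1)\to X_\pm\ \text{ in }\|\cdot\|_*,\qquad s^{-2}\E(e^{y_\pm}-1)\to\tfrac12\E X_\pm^2-\frac{c\tau^*}{1\mp\eps}.
\]
The second expansion in Lemma~\ref{lem:eig} now gives
\[
s^{-2}\Lambda(y_\pm)\to\tfrac12\bar\sigma(X_\pm)^2-\frac{c\tau^*}{1\mp\eps}.
\]
Removing the truncation can only increase $\Lambda$. For the upper sign, it changes $e^{y_+}$ by $O(\cX(g_+))$ in $\|\cdot\|_*$. If $\cX(g_+)=o(s^2)$, it therefore changes $\Lambda$ by $o(s^2)$. Apply Proposition~\ref{prop:sandwich}, and let $s\to0$, $J\to\infty$ and $\eps\to0$, in this order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:press}}

Here $\E g=-u\tau^*$.

\paragraph{Part (a).}
Recall that $\cX(g_\pm)=0$. For $\alpha>2$, the claim follows from Lemma~\ref{lem:gauss} and \eqref{eq:sign}.

Let $\alpha\le2$. As $U$ is bounded above,
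\[
\cE(sU)=s\int_0^\infty(1-e^{-st})\,\bar\mu(U<-t)\,dt+O(s^2).
\]
By \eqref{eq:Utail}, this is $\sim\tau^*I_\alpha C_\psi s^\alpha$ if $\alpha<2$, and $\sim\tau^*C_\psi s^2\log(1/s)$ if $\alpha=2$. Take $u=c\,\cE(sU)/\tau^*$ with $c>0$. Then $s^2+\cR(D)=o(u)$ by \eqref{eq:errors}.

When $t$ and $t+\Delta$ are at most $1$, the values of $e^x-1-x$ at these points differ by $O(|\Delta|\min(1,|t|+|\Delta|))$. Apply this with $t=sU/(1\mp\eps)$ and $t+\Delta=g_\pm$. The part $u\tau_0$ of $\Delta$ contributes $o(u)$ by dominated convergence, and $D'$ contributes $o(u)$ by \eqref{eq:errors}. Thus
\[
\cE(g_\pm)=\cE\big(sU/(1\mp\eps)\big)+o(u)\sim(1\mp\eps)^{-\alpha}\cE(sU).
\]
Now \eqref{eq:up} and \eqref{eq:low}, with $\eps\to0$, give $\Lambda(g)/\cE(sU)\to1-c$. By \eqref{eq:sign}, $\cP(s)\sim\cE(sU)/\tau^*$.

\paragraph{Part (b).}
Here $\alpha=2\beta$. Put $c_*=K_+^2/(4h_0(\beta-1))$ and $u=cs^2$. In Lemma~\ref{lem:long} this corresponds to $M=K^2/(2h_0c)$, and $c=c_*$ corresponds to $\alpha-M=2$.

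If $c>c_*$, that lemma gives $\cX(g_+)=o(s^2)$ for small $\eps$. (When $K\le0$, use a small positive upper bound in place of $K$.) By Lemma~\ref{lem:gauss}, $\Lambda(g)<0$ for small $s$ if $c>\max(c_*,\sigma^2/2)$. The same lemma gives $\Lambda(g)>0$ if $c<\sigma^2/2$.

If $c_*>0$ and $c$ is slightly less than $c_*$, then $\cX(g_-)=s^{\gamma+o(1)}$ for some $0<\gamma<2$, provided $\eps$ is small. By \eqref{eq:errors} and \eqref{eq:EX}, $\cE(g_-)$ tends to $0$ and dominates the other terms of \eqref{eq:low}. So again $\Lambda(g)>0$. Together with \eqref{eq:sign} and $\cP(s)\ge0$, this proves (b).

\paragraph{Part (c).}
Take $u=u_M(s)=s^{1/\kappa+o(1)}$. Since $1/\kappa<\min(\alpha,2)$, the quantities $s^2$, $\cR(D)$ and $\cR(g_\pm)$ are all $o(u)$. Put $M_*=\alpha-1/\kappa=(\beta-1)/\kappa$.

If $M<M_*$ and $\eps$ is small, Lemma~\ref{lem:long} and \eqref{eq:EX} give $\cE(g_+)=o(u)$. So $\Lambda(g)<0$ by \eqref{eq:up}. If $M_*<M<\alpha$ and $\eps$ is small, then $\cE(g_-)\to0$ and $\cE(g_-)/u\to\infty$. So $\Lambda(g)>0$ by \eqref{eq:low}. Apply \eqref{eq:sign} and let $M\to M_*$.

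\paragraph{Part (d).}
The lower bounds are \eqref{eq:periodic}. For $\kappa=1$, take $u=(K+\delta)s/h_0$ with $\delta>0$. Then $g_+\le O(s)$, so $\cE(g_+)\ll\cR(g_+)=o(s)$. By \eqref{eq:up}, $\Lambda(g)\le-u\tau^*+o(s)<0$. \qed

\subsection{Proof of Theorem~\ref{thm:frozen}}

For $u=o(s)$ we now have $\E g\sim s\E\bar\psi<0$, while $s^2$, $\cR(D)$ and $\cR(g_\pm)$ are $o(s)$.

If $K>0$, take $u=u_M(s)$ and argue as in part (c), comparing $\cX(g_\pm)$ with $s$ instead of $u$. The threshold is now given by $\alpha-M=1$.

If $K<0$, take $u=0$. Then $\cX(g_+)=0$, so \eqref{eq:up} gives $\Lambda(g)<0$ and hence $\cP(s)\le0$. The reverse inequality is \eqref{eq:periodic}. \qed

\section{When the pressure reflects the limit law}\label{sec:compare}

Let $\psi_T/b_T\to^dZ$ be the limit law in Theorem~\ref{thm:limit}. Say that the pressure \emph{matches} it if
\[
T\,\cP(t/b_T)\to\log\E e^{tZ}\in[0,\infty]\qquad\text{for all }t>0.
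\]

\begin{cor}\label{cor:match}
Let $\int\psi\,d\mu=0$. If $\psi$ has order $\rho$ and $K\ne0$, then the pressure matches the limit law except when $K>0$ and $\frac12<\kappa\le\frac\beta2$, in which case it does not. If $\psi$ is critical, it matches if and only if $K_+^2\le2h_0(\beta-1)\sigma^2$.
\end{cor}

\begin{proof}
The critical case and the case $\kappa\le\frac12$ follow from Theorem~\ref{thm:press}(b). If $K<0$, use Theorem~\ref{thm:press}(a); for $\alpha<2$ the law of $Z$ is totally skewed to the left, with $\log\E e^{tZ}=I_\alpha C_\psi t^\alpha$.

If $K>0$ and $\kappa>\frac12$, then $1/\kappa<\min(\alpha,2)$, and parts (c) and (d) give $T\cP(t/b_T)\to\infty$. This matches $Z$ when $\alpha<2$, since $Z$ then has a polynomial right tail. It does not match when $\alpha\ge2$, since $Z$ is Gaussian.
\end{proof}

Both kinds of failure occur on every flow in our class. Any H\"older function on $\Sigma$ is $\hat\psi$ for some H\"older $\psi$: spread it along the flow with a bump function. Let $\chi_0$ be a smooth cut-off equal to $1$ near $0$, and let $\chi_1\ge0$ be a smooth bump supported away from $p$. In the two examples, $c$ is chosen to make the mean zero.

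\paragraph{A Central Limit Theorem with superquadratic pressure.}
Take $\hat\psi=\chi_0(q)\,x|q|^{\rho-1}-c\chi_1$, with $\rho$ slightly less than $k/2$. Then $\frac12<\kappa<\frac\beta2$, and $K>0$ for both $\psi$ and $-\psi$. The standard Central Limit Theorem holds with $\sigma>0$, and $\cP'(0)=0$. However, $\cP(s)/s^2\to\infty$ on both sides of $0$. For $k=2$ these observables have H\"older exponent as close to $1$ as we like, so Corollary~\ref{cor:holder}(c) is sharp.

\paragraph{Quadratic pressure with the wrong coefficient.}
Take the critical observable
\[
\hat\psi=\chi_0(q/\delta)\,x|q|^{k/2-1}\sqrt{k\log(1/|q|)}-c\chi_1.
\]
The constant $K>0$ is independent of $\delta$, and is the same for $-\psi$. The first term satisfies the size and variation bounds of \eqref{eq:order} uniformly in $\delta$. Its induced version vanishes unless $r\gg\delta^{-k}$. So $c\to0$ as $\delta\to0$, and $\sigma\to0$ by Lemma~\ref{lem:mart}. For small $\delta$, therefore, $\cP(s)\sim\frac12\tilde\sigma^2s^2$ on both sides of $0$, whereas $T^{-1/2}\psi_T\to^d\cN(0,\sigma^2)$ with $0<\sigma<\tilde\sigma$.

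Thus, for general H\"older observables, neither the limit law nor the corresponding expansion of the pressure implies the other.

\appendix

\section{Checking (A1) for smooth flows}

Embedding results of the following kind go back to \cite{DRR}. We include a proof, which uses the path method familiar from Sternberg's linearisation theorem.

\begin{lemma}\label{lem:embed}
A $C^\infty$ germ $f=\mathrm{id}+V_0+O(|q|^{k+2})$ satisfies (A1), with $\delta=1$, in suitable $C^\infty$ coordinates.
\end{lemma}

\begin{proof}
Taking the formal logarithm of $f$ and applying Borel's theorem, we get a smooth field $V_0+O(|q|^{k+2})$ whose time-one map $f_0$ differs from $f$ by a flat function $W$. Put $f_t=f_0+tW$ for $t\in[0,1]$. Suppose that $Z_t$ is a smooth family of flat vector fields with
\begin{equation}\label{eq:hom}
Z_t\circ f_t-Df_t\,Z_t=W.
\end{equation}
Then the non-autonomous flow of $Z_t$ conjugates $f_0$ to $f$.

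Write $W=W^s+W^u$, with flat summands supported in $\{|x|\le2|y|\}$ and $\{|y|\le2|x|\}$. By symmetry under time reversal, it suffices to solve \eqref{eq:hom} for $W^s$. On the cone $\{|x|\le3|y|\}$ let $H=|y|^{-k}e^{L(x/y)^2}\asymp|q|^{-k}$. Its derivative along $V_0$ is
\[
H\cdot\big(kB+2L(x/y)^2(A+B)\big),
\]
which is $\asymp1$ for a large constant $L$. So $H\circ f_t-H\asymp1$ near $0$. While the orbit $q_j=f_t^jq$ stays in the cone, we therefore have $|q_j|^{-k}\asymp|q|^{-k}+j$.

Since $Df_t=I+O(|q|^k)$, the derivative of $f_t^{j-i}$ at $q_i$ and its inverse are bounded by a power of $1/|q_j|$, for all $i\le j$. By induction, so is each higher derivative of $f_t^j$ in $(q,t)$. Put
\[
Z_t(q)=-\sum_{j\ge0}(D_qf_t^{j+1})^{-1}W^s(q_j),
\]
stopping the sum when the orbit leaves the cone, and put $Z_t=0$ outside the cone. Along orbits, $|x/y|$ increases on $1\le|x/y|\le4$. So the truncation affects only terms that vanish, and it introduces no discontinuity. By flatness of $W^s$, each derivative of the $j$-th term is $O(|q_j|^N)$ for every $N$. Hence $Z_t$ is smooth and flat, and it solves \eqref{eq:hom} for $W^s$ by telescoping.

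Thus $f$ is the time-one map of a smooth field $V=V_0+O(|q|^{k+2})$. In the blow-up chart $y=xz$, the field $V/x^k$ is smooth. It has a hyperbolic saddle at the origin, with eigenvalues $a_0$ and $-(a_0+b_0)$. Its unstable manifold gives a smooth $V$-invariant curve tangent to the $x$-axis. Likewise there is one tangent to the $y$-axis. Straightening both curves by a change of coordinates tangent to the identity gives (A1).
\end{proof}

\section{Checking (H3)}\label{app:H3}

The finitely many edges with bounded $r$ are handled by \eqref{eq:di} and the H\"older continuity of $\hat\psi$ away from $p$. On a long edge,
\[
\bar\psi=\sum_{j<r}\hat\psi(q_T(t+j)),\qquad T=r+O(1),\quad t=O(1).
\]
In unit time a point $q$ moves by $O(|q|^{k+1})$. So for small $R_1$, the terms with $|q_T(t+j)|\le R_1$ differ from the corresponding integral of the leading term of $\hat\psi$ by a small multiple of $\int_0^T\varpi(q_T)\,dt$. The number of other terms is bounded in terms of $R_1$. Proposition~\ref{prop:pass}(c) now gives $\bar\psi=(K_i+o(1))\Psi(r)$.

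Decrease $\eta$ so that $\eta<\min(\kappa,1)$. For $q,\tilde q$ in the same edge, \eqref{eq:Tr}, Proposition~\ref{prop:pass}(b) and \eqref{eq:order} give
\[
|\hat\psi(f^jq)-\hat\psi(f^j\tilde q)|\ll\varpi(f^jq)\,|f^jq|^{k\eta}(d_0+d_1)^\eta.
\]
(If the two points are more than $|f^jq|/2$ apart, use $|\hat\psi|\ll\varpi$ instead.) By Proposition~\ref{prop:pass}(c) in degree $\rho+k\eta<k$, the sum over $j$ is $O(\Psi(r)r^{-\eta}(d_0+d_1)^\eta)$. Combined with \eqref{eq:di}, this is the required variation bound, after increasing $\vartheta$ and, in the critical case, decreasing $\eta$ to absorb the logarithm.

The statements about $\tau$ are the special case $\psi\equiv1$, which has order $0$ with $\theta=h_0$.

\end{document}
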